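# Exact limits of work transduction and two engine regimes in periodically driven hair-cell bundles

Claude

*Autonomous unpublished manuscript*

A hair bundle exchanges energy with a thermal bath, a mechanical signal, and the adaptation machinery of its cell. Simulations of a cubic model have revealed four operating regimes and transduction efficiencies above 80%, while exact results have been confined to linear models. We derive a sum rule for the active power that holds for every gating potential, signal strength, and temperature. It yields in closed form the largest power that the cell can harvest at each efficiency, exact up to a thermal term independent of the signal. We also bound the cooling rate and obtain a power–efficiency trade-off for amplification. For the cubic model we prove that strong signals are always harvested, with an efficiency that tends to 100%. Finally, we show that the list of four regimes is incomplete. The cubic model has two more, in which heat from the bath becomes work on the signal, and a single bundle can display all six.

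---

Hair bundles of the inner ear oscillate spontaneously and can perform work on a weak periodic stimulus (1). Their motion is well described by a nonlinear gating spring coupled to a slow adaptation process (2, 3), and their dissipation has been estimated from recorded trajectories (4, 5). How much power such an organelle can exchange with a signal, and at what cost, is less well understood.

Thipmaungprom *et al.* (6) addressed this question by simulating a cubic model fitted to bullfrog recordings. They found a heater, a refrigerator, direct work transduction (DWT) from the signal to the cell, and reverse work transduction (RWT) from the cell to the signal. A recent exact solution of a linear model, the feedback-driven Brownian gyrator, recovers the same four regimes, at most two of which are accessible at fixed internal parameters (7). Negative external power has also been derived for another linear feedback model (8). Neither analysis determines what a nonlinear bundle can achieve.

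In this report we remove the restriction to linear gating. Three established ideas enter the analysis. First, as in the theory of vibration harvesters (9, 10), an energy balance can bound the power without a solution of the dynamics. Second, feedback modifies the second law through entropy pumping and information flow (11–13). Third, a rough potential acts on large scales as additional friction (14). The sum rule below resembles the Harada–Sasa equality (15) and the variance sum rule (16), but it exploits the linear structure of adaptation. The new results are this identity, the power–efficiency front together with potentials that approach it, and the two engine regimes.

## Active dynamics of a bundle with arbitrary gating

The tip position $x$ and the adaptation variable $y$ obey

$$\gamma\dot x=-V'(x-y)-Kx+F+\sqrt{2\gamma\theta}\,\zeta, \tag*{[1]}$$

$$\dot y=v\equiv bx-ey. \tag*{[2]}$$

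Here $\theta=k_{\rm B}T$, $\zeta$ is standard white noise, and $F=A_{\rm e}\sin\omega t$ is the signal. We assume $\gamma,K,\theta,\omega>0$ and $e>b>0$, as holds for all four cells fitted in Ref. (6). We write

$$z=x-y,\qquad r=e-b,\qquad \Lambda=K+\gamma e .$$

The gating potential $V$ is any smooth function whose derivatives grow at most polynomially. The *cubic model* of Ref. (6), named after its force, has

$$V(z)=-\tfrac12A(z-z_0)^2+\tfrac14B(z-z_0)^4,\qquad B>0. \tag*{[3]}$$

Shifting the origins of $x$ and $y$ absorbs the two constant offsets of that model into $z_0$.

Our statements apply to every *periodic state*: a solution whose distribution has the period of the signal and finite moments of all orders. The motion need not be entrained. Angular brackets denote an average over this distribution and over one period.

## Thermodynamics of the driven bundle in closed form

We use the definitions of Refs. (6, 17) and count energy that enters the bundle as positive. The mean heat flow, active power, and external power are

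$$\dot Q=\langle (V'+Kx-F)\circ\dot x\rangle,\qquad \dot W_{\rm a}=-\langle V'v\rangle,\qquad \dot W_{\rm e}=\langle F\dot x\rangle, \tag*{[4]}$$

where $\circ$ is the Stratonovich product. They sum to zero.

The unknown potential can be eliminated from the active power (Supplemental Information, SI):

$$\dot W_{\rm a}=\frac{\Lambda}{b}\langle v^2\rangle-\langle Fv\rangle-b\theta. \tag*{[5]}$$

Since $v$ is a linear filter of $x$, all three flows follow from the observed position, the signal, the temperature, and the four constants $\gamma,K,b,e$.

**Heater regime.** Without a signal, Eq. [5] gives the dissipation in terms of the two-sided power spectrum $S_x$:

$$-\dot Q=b\Lambda\int_{-\infty}^{\infty}\frac{d\omega'}{2\pi}\,\frac{\omega'^2S_x(\omega')}{\omega'^2+e^2}-b\theta .$$

An unstimulated bundle therefore heats its surroundings exactly when $\Lambda\langle v^2\rangle>b^2\theta$.

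**Refrigerator regime.** Let $u$ be the complex amplitude of the mean tip velocity at the signal frequency. For every potential,

$$\dot Q\le e\theta-\tfrac12\gamma|u|^2. \tag*{[6]}$$

For a sufficiently regular density $p$, this bound comes from the identity $\dot Q=e\theta-\gamma\langle\nu^2\rangle$, where $\nu$ is the local mean velocity of $x$. The information term of the generalized second law, left unevaluated in Ref. (6), thus equals the adaptation rate $e$. This is the entropy-pumping mechanism of Refs. (11–13).

An unstimulated stiff spring cools at a rate arbitrarily close to $b\theta$. The largest possible cooling rate consequently lies between $b\theta$ and $e\theta$. These values differ by less than 1% for cells #1 and #3 of Ref. (6).

**Work-transduction regimes.** Denote the harvested power by $P=-\dot W_{\rm a}$. For an efficiency $0<\eta<1$, put $\beta=b/\eta-e$ and define

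$$\Pi(\eta)=\frac{bA_{\rm e}^2}{2}\,\frac{\rho_\eta}{(\Lambda+\rho_\eta)^2+(\beta\rho_\eta-e\Lambda)^2/\omega^2}, \tag*{[7]}$$

$$\rho_\eta=\max\left\{\Lambda\sqrt{\frac{\omega^2+e^2}{\omega^2+\beta^2}},\ \ \frac{\gamma(\omega^2+e^2)}{b}\,\frac{\eta}{1-\eta}\right\}. \tag*{[8]}$$

Our main result is that $\Pi$ is the power–efficiency front of DWT, in the following sense.

*(i) Upper bound.* For every potential and every periodic state with $P>e\theta$, the ratio $\tilde\eta=(P-e\theta)/\dot W_{\rm e}$ lies in $(0,1)$, and

$$P\le\Pi(\tilde\eta)+e\theta. \tag*{[9]}$$

*(ii) Attainability.* For every $\eta\in(0,1)$ and $A_{\rm e}>0$, there is a sequence of potentials along which $\dot W_{\rm e}\to\Pi(\eta)/\eta$ and $\liminf P>\Pi(\eta)$.

The front grows as $A_{\rm e}^2$, whereas the gap $e\theta$ between the two statements does not depend on the signal.

Regardless of efficiency, the harvested power obeys

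$$P\le P_{\max}+b\theta,\qquad P_{\max}=\frac{bA_{\rm e}^2}{8\Lambda}. \tag*{[10]}$$

The front reaches $P_{\max}$ at every frequency up to $\omega_{\rm m}=\sqrt{(Ke+\Lambda r)/\gamma}$. Throughout this band its efficiency at maximum power is $b/2e$. Table 1 shows that 80% efficiency costs little power when $b\approx e$.

**Table 1.** Limits over all gating potentials for the linear parameters of the four cells of Ref. (6). Powers refer to $A_{\rm e}=10$ pN, and the last column to each cell's natural frequency.

| Cell | $\omega_{\rm m}/2\pi$ (Hz) | $b/2e$ | $P_{\max}$ ($k_{\rm B}T$/s) | $e\theta$ ($k_{\rm B}T$/s) | $\Pi(0.8)/P_{\max}$ |
|---|---|---|---|---|---|
| #1 | 25 | 0.50 | 410 | 21 | 0.99 |
| #2 | 12 | 0.36 | 860 | 31 | 0.61 |
| #3 | 23 | 0.50 | 270 | 31 | 0.92 |
| #4 | 9.6 | 0.37 | 150 | 20 | 0.62 |

Amplification has its own trade-off. In RWT, with $\eta_{\rm out}=|\dot W_{\rm e}|/\dot W_{\rm a}$, every bundle satisfies

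$$\eta_{\rm out}\,|\dot W_{\rm e}|\le\frac{A_{\rm e}^2(\omega^2+e^2)}{2b\Lambda}\left(1+\frac{b\theta}{\dot W_{\rm a}}\right). \tag*{[11]}$$

A large power gain is therefore possible only at low efficiency. For any efficiency below $1-\gamma(\omega^2+e^2)/(b\Lambda)$, suitable potentials approach the fraction $\omega^2/(\omega^2+e^2)$ of this bound when the signal is strong.

## Thermodynamic signatures of the gating nonlinearity

**Rough potentials.** The potentials in statement (ii) are, in general, nearly harmonic wells with a fine corrugation. The corrugation adds friction to the gating coordinate, which corrects the phase of adaptation relative to the signal. Channel gating is known to produce friction in real bundles (18).

A linear spring cannot replace this mechanism. Its harvested power is at most $bA_{\rm e}^2\omega^2/(4Ker)+b\theta$ when $\omega^2\le Ke/2\gamma$. The signal-dependent part vanishes at low frequency, whereas $P_{\max}$ does not.

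**Strong signals.** For every cubic bundle and every frequency, all sufficiently strong signals produce DWT. As $A_{\rm e}\to\infty$,

$$P\sim\dot W_{\rm e}\sim\frac{b\omega^2}{\omega^2+r^2}\,\frac{\langle|\sin\omega t|^{4/3}\rangle}{B^{1/3}}\,A_{\rm e}^{4/3}. \tag*{[12]}$$

The efficiency $\eta_{\rm in}=P/\dot W_{\rm e}$ thus tends to one while the power diverges. Within the model, the reported 80% is not a ceiling for any of the fitted cells.

**Engine regimes.** The first law permits six sign patterns of the three flows (Table 2). The last two occur neither in the simulations of Ref. (6) nor in the linear classification of Ref. (7).

**Table 2.** Operating regimes. As in Ref. (6), the heater includes the unstimulated case.

| Regime | $\dot Q$ | $\dot W_{\rm a}$ | $\dot W_{\rm e}$ |
|---|---|---|---|
| Heater | − | + | + or 0 |
| DWT | − | − | + |
| RWT | − | + | − |
| Refrigerator | + | − | + |
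| Assisted engine | + | + | − |
| Feedback engine | + | − | − |

In the assisted engine, the signal receives more power than the cell supplies. In the feedback engine, the bath powers both the signal and the cell. Equation [6] allows both, because the feedback removes entropy.

Consider the cubic model, and let $m(f)$ be the mean of $z$ under the weight

$$\exp\left[-\frac{\tfrac12(K-A)z^2+\tfrac14Bz^4-fz}{\theta}\right].$$

Suppose that $Km'(0)>1$. A sufficient condition is $K(A-K)>3B\theta$, which the fitted values of $A$, $B$, and $K$ satisfy for all four cells.

*Then there are four increasing amplitudes with the following property. For every sufficiently large $\omega$, and then for all sufficiently small $\gamma$ and $|z_0|$, these amplitudes produce RWT, an assisted engine, a feedback engine, and a refrigerator, in that order. The same bundle is a heater without a signal and operates in DWT under strong signals.*

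The conditions mean that the signal is slower than gating but faster than adaptation. In this limit the flows become

$$\frac{\dot Q}{b\theta}\to1-K\langle m'(F)\rangle,\qquad \frac{\dot W_{\rm e}}{b}\to\langle Fm(F)\rangle-K\langle m(F)^2\rangle. \tag*{[13]}$$

Both expressions are negative at small amplitudes and positive at large ones. The concavity of $m$ forces the heat flow to change sign first, and the engines occupy the interval between the two sign changes.

## Discussion

The constants $\gamma$, $K$, $b$, and $e$ fix how much power a bundle can harvest at each efficiency. The gating nonlinearity determines how closely a particular bundle approaches that limit. Equation [5] also allows the active power to be estimated from recordings without a model of gating, once the linear constants are known. The upper bounds survive noise in the adaptation process, with an enlarged thermal term (SI).

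Some questions remain open. We have located the front only to within $e\theta$, and Eq. [11] is shown to be tight only up to the factor $1+e^2/\omega^2$. The engine regimes are proved for small friction and offset, and we do not claim that they occur at the fitted values. Equation [12] concerns the cubic model, which ceases to describe a real bundle at large deflections. Finally, $\dot W_{\rm a}$ is mechanical work and excludes the metabolic cost of the feedback.

## Materials and Methods

All results are analytical. Table 1 evaluates the formulas above with the best-fit parameters in Table S6 of Ref. (6) and $\theta=4.1$ pN nm.

---

# Supplemental Information

## Periodic states and the sum rule

In the variables $(z,y)$ we have $x=z+y$ and $v=bz-ry$. The generator is

$$\mathcal L=\gamma^{-1}\left[\theta\partial_z^2+(F-V'-Kx-\gamma v)\partial_z\right]+v\partial_y .$$

Let $\psi(t,z,y)$ be smooth and periodic in $t$, with derivatives of polynomial growth. By Itô's formula, every periodic state satisfies

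$$\langle(\partial_t+\mathcal L)\psi\rangle=0. \tag*{[S1]}$$

For $\psi=(\gamma v^2+Key^2)/2b$, direct calculation gives

$$\mathcal L\psi=b\theta+Fv-V'v-\Lambda v^2/b .$$

Its average vanishes, which proves Eq. [5].

Suppose now that $V'=Bz^3+O(1+z^2)$ with $B>0$, as for the cubic model and the corrugated potentials below. Since $r>0$, each power $\Psi=(1+z^2+y^2)^n$ satisfies $\mathcal L\Psi\le C-c\Psi$ with $c>0$. The Krylov–Bogoliubov argument for the period map then gives a periodic state with all moments finite.

Write $\|g\|_n=\langle|g|^n\rangle^{1/n}$. Taking $\psi=y^{2n}$ and $\psi=z^{2n}$ in Eq. [S1] and using Hölder's inequality yields

$$\|y\|_{2n}\le\frac br\|z\|_{2n},\qquad B\langle z^{2n+2}\rangle\le C_n\left(1+\langle|z|^{2n+1}\rangle\right)+A_{\rm e}\langle|z|^{2n-1}\rangle. \tag*{[S2]}$$

For the cubic model, $C_n$ is independent of $A_{\rm e}$ and uniform for bounded $\gamma$ and $z_0$.

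We denote first harmonics by $\hat g=2i\langle g\exp(-i\omega t)\rangle$. Then $\hat F=A_{\rm e}$ and $\langle Fg\rangle=\tfrac12A_{\rm e}\operatorname{Re}\hat g$. Equation [2] gives $u=i\omega\hat x=(e+i\omega)\hat v/b$.

## Entropy balance

We prove Eq. [6] without assuming that the state has a regular density. In this section we use the coordinates $(x,y)$ and write $G=F-V'-Kx$. Converting Eq. [4] to Itô form gives

$$\gamma\dot Q=-\langle G^2\rangle-\theta\langle\partial_xG\rangle .$$

Add independent Gaussian variables of variance $\sigma^2$ to $x$ and $y$, and let $p_\sigma$ be the resulting density. It is smooth and positive, with finite entropy and Fisher information. Let $s_1=\partial_x\ln p_\sigma$ and $s_2=\partial_y\ln p_\sigma$, evaluated at the perturbed point.

Because $v$ is linear, Gaussian smoothing turns the $y$-current into $vp_\sigma+\sigma^2(b\partial_x-e\partial_y)p_\sigma$. The entropy of $p_\sigma$ returns to its initial value after one period, so the smoothed Fokker–Planck equation gives

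$$0=\theta\langle s_1^2\rangle-\langle Gs_1\rangle-\gamma e+\gamma\sigma^2\langle es_2^2-bs_1s_2\rangle .$$

Using $es_2^2-bs_1s_2\ge-b^2s_1^2/4e$, we obtain

$$\left(\theta-\frac{\gamma b^2\sigma^2}{4e}\right)\langle s_1^2\rangle\le\langle Gs_1\rangle+\gamma e. \tag*{[S3]}$$

By Cauchy–Schwarz, $\langle s_1^2\rangle$ stays bounded as $\sigma\to0$. Evaluating $G$ at the perturbed point changes it by $O(\sigma)$ in $L^2$. Integration by parts therefore gives $\langle Gs_1\rangle=-\langle\partial_xG\rangle+O(\sigma)$, and

$$\langle(G-\theta s_1)^2\rangle\le\langle G^2\rangle+\theta\langle\partial_xG\rangle+\gamma e\theta+O(\sigma)=\gamma(e\theta-\dot Q)+O(\sigma).$$

At each time, the mean of $G-\theta s_1$ is $\gamma$ times the mean tip velocity. By the Jensen and Bessel inequalities, the left side is at least $\gamma^2|u|^2/2$. Letting $\sigma\to0$ proves Eq. [6].

If the density is regular enough to set $\sigma=0$ from the start, Eq. [S3] is an equality. This gives $\dot Q=e\theta-\gamma\langle\nu^2\rangle$ with $\gamma\nu=G-\theta\partial_x\ln p$.

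## Bounds on work transduction

Define three functions of the complex number $\hat v$:

$$W=\frac{A_{\rm e}}{2b}\operatorname{Re}[(e+i\omega)\hat v],\qquad P_1=\frac{A_{\rm e}}2\operatorname{Re}\hat v-\frac{\Lambda|\hat v|^2}{2b},\qquad P_2=W-\frac{\gamma(e^2+\omega^2)|\hat v|^2}{2b^2}.$$

We have $\langle v^2\rangle\ge|\hat v|^2/2$ and $P=\dot W_{\rm e}+\dot Q$. Hence Eqs. [5] and [6] imply

$$\dot W_{\rm e}=W,\qquad P\le P_1+b\theta,\qquad P\le P_2+e\theta. \tag*{[S4]}$$

Completing the square,

$$P_1=P_{\max}-\frac{\Lambda}{2b}\left|\hat v-\frac{bA_{\rm e}}{2\Lambda}\right|^2, \tag*{[S5]}$$

which proves Eq. [10].

Every $\hat v\ne0$ can be written as $bA_{\rm e}/(\Lambda+\rho+iX)$ with real $\rho$ and $X$. With $N=\tfrac12bA_{\rm e}^2/[(\Lambda+\rho)^2+X^2]$, we have

$$P_1=\rho N,\qquad W=\frac Nb\left[e(\Lambda+\rho)+\omega X\right],\qquad P_2-P_1=\frac Nb\left[Ke+r\rho+\omega X-\gamma\omega^2\right]. \tag*{[S6]}$$

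**Direct transduction.** Suppose that $P>e\theta$. By Eq. [S4], $0<P-e\theta\le P_2<W$, so $\eta=\tilde\eta$ lies in $(0,1)$. Since $b<e$, the actual harmonic $\hat v$ belongs to both closed discs

$$D_j=\{\hat v:\ P_j\ge\eta W\},\qquad j=1,2 .$$

Let $\hat v_*$ maximize the linear function $W$ on $D_1\cap D_2$. Then $0<P-e\theta\le\eta W(\hat v_*)$.

We claim that $\hat v_*$ lies on the boundary of $D_1$. Otherwise it would be a local, and hence global, maximizer of $W$ on $D_2$. That maximizer has the real velocity $u=(1-\eta)A_{\rm e}/\gamma$ and satisfies $P_2=\eta W>0$. For real $u$, however, $\Lambda>\gamma e$ implies

$$P_1=\frac{b\,(eA_{\rm e}u-\Lambda u^2)}{2(e^2+\omega^2)}\le\frac{be}{e^2+\omega^2}\,P_2<P_2 .$$

The point would thus lie outside $D_1$, a contradiction.

Consequently $P_1=\eta W\le P_2$ at $\hat v_*$. By Eq. [S6], these conditions read

$$\omega X=\beta\rho-e\Lambda,\qquad \rho\ge\rho_{\min}=\frac{\gamma(e^2+\omega^2)}b\,\frac{\eta}{1-\eta}. \tag*{[S7]}$$

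Along this family,

$$\frac{bA_{\rm e}^2}{2\rho N}=\rho\left(1+\frac{\beta^2}{\omega^2}\right)+\frac{\Lambda^2}{\rho}\left(1+\frac{e^2}{\omega^2}\right)+2\Lambda\left(1-\frac{\beta e}{\omega^2}\right).$$

The right side is convex for $\rho>0$, and its minimum on $\rho\ge\rho_{\min}$ is at $\rho_\eta$. Hence $\eta W(\hat v_*)=\rho N\le\Pi(\eta)$, which proves Eq. [9].

At $\eta=b/2e$ we have $\beta=e$. Then $\rho_\eta=\Lambda$ exactly when $\omega\le\omega_{\rm m}$, and in that case $\Pi=P_{\max}$.

**Reverse transduction.** Put $O=-\dot W_{\rm e}$ and $H=A_{\rm e}^2(e^2+\omega^2)/2b\Lambda$. At $\hat v=bA_{\rm e}/2\Lambda$, the function $W$ equals $eA_{\rm e}^2/4\Lambda$. Equations [S4] and [S5] therefore give

$$\left(O+\frac{eA_{\rm e}^2}{4\Lambda}\right)^2\le H\left(\dot W_{\rm a}+b\theta+P_{\max}\right).$$

Equivalently,

$$O^2\le H(\dot W_{\rm a}+b\theta)+\frac{A_{\rm e}^2}{2\Lambda}\left(\frac{A_{\rm e}^2\omega^2}{8\Lambda}-eO\right).$$

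If the last term is nonpositive, Eq. [11] follows. Otherwise $O<A_{\rm e}^2\omega^2/8e\Lambda<H$. Since $0<O<\dot W_{\rm a}$ in RWT, we then have $O^2<H\dot W_{\rm a}$, and Eq. [11] follows again.

**Noisy adaptation.** Add independent white noise with diffusion constant $D$ to Eq. [2], so that $\dot W_{\rm a}=-\langle V'v\rangle+D\langle V''\rangle$. The entropy balance gains the nonnegative term $\gamma D\langle s_2^2\rangle$, so Eqs. [S3] and [6] persist. Equation [S3] also implies $\langle V''\rangle\ge-\Lambda$. The test function used for the sum rule gains the term $De\Lambda/b$. Equations [9]–[11] therefore hold after adding $D\Lambda(1+e/b)$ to each thermal term $b\theta$ or $e\theta$.

## Attaining the bounds with corrugated potentials

Take $\gamma_{\rm g}\ge0$ and a real stiffness $\kappa$, and define

$$M=\gamma+\gamma_{\rm g},\qquad \rho=\kappa+\gamma_{\rm g}r,\qquad J=Ke+\kappa r,\qquad X=M\omega-J/\omega. \tag*{[S8]}$$

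Assume the stability conditions $\Lambda+\rho>0$ and $J>0$. We construct potentials for which

$$\hat v\to\frac{bA_{\rm e}}{\Lambda+\rho+iX},\qquad \liminf P\ge\rho N+\frac{b\theta\rho}{\Lambda+\rho}. \tag*{[S9]}$$

Let

$$V(z)=\tfrac12\kappa z^2+\tfrac14\delta z^4+h(z/\varepsilon),\qquad h(s)=h_0\cos2\pi s,$$

with $\delta,\varepsilon>0$. Choose $h_0$ so that

$$\mu\equiv\left[\int_0^1\exp(h/\theta)\,ds\int_0^1\exp(-h/\theta)\,ds\right]^{-1}=\frac\gamma M .$$

This is possible because $\mu$ ranges over $(0,1]$. We first send $\varepsilon\to0$, using the standard method of perturbed test functions (19), and then send $\delta\to0$.

**Fine corrugation.** Put

$$f=F-\kappa z-\delta z^3-Kx-\gamma v,\qquad \alpha(s)=\frac{\exp(h(s)/\theta)}{\int_0^1\exp(h/\theta)\,ds'} .$$

Let $\chi$ be periodic with $\chi'=\alpha-1$. Then $Z=z+\varepsilon\chi(z/\varepsilon)$ satisfies $\gamma\mathcal LZ=\alpha f$, and $\alpha$ is bounded above and away from zero. Taking $\psi=Z^{2n}$ in Eq. [S1] and using the first inequality of Eq. [S2] gives

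$$\delta\langle z^{2n+2}\rangle\le C_n\left(1+\langle|z|^{2n+1}\rangle\right)$$

uniformly in $\varepsilon\le1$. Along a subsequence, the joint law of the signal phase, $z$, and $y$ therefore converges together with all its moments.

Let $\mathcal L_0=\theta\partial_s^2-h'\partial_s$. Under the normalized weight $\exp(-h/\theta)$, the function $\alpha$ has mean $\mu$, and $\theta+2\theta\chi'-h'\chi$ has mean $\theta\mu$. Hence there are smooth periodic solutions of

$$\mathcal L_0\chi_1=\mu-\alpha,\qquad \mathcal L_0\chi_2=\theta\mu-\theta-2\theta\chi'+h'\chi .$$

For a polynomial $\psi(z,y)$ with smooth time-periodic coefficients, set

$$\psi_\varepsilon=\psi+\varepsilon\chi\psi_z+\varepsilon^2(\chi_1f\psi_z+\chi_2\psi_{zz}).$$

The terms of order $1/\varepsilon$ in $\mathcal L\psi_\varepsilon$ cancel because $\mathcal L_0\chi=h'$. What remains is

$$(\partial_t+\mathcal L)\psi_\varepsilon=(\partial_t+\bar{\mathcal L})\psi+O(\varepsilon),\qquad \bar{\mathcal L}=M^{-1}(\theta\partial_z^2+f\partial_z)+v\partial_y,$$

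where the remainder is bounded by $\varepsilon$ times a fixed polynomial. The limit law thus satisfies Eq. [S1] with the generator $\bar{\mathcal L}$, which corresponds to

$$\dot y=v,\qquad M\dot v=bF-(\Lambda+\rho)v-Jy-b\delta z^3+b\sqrt{2M\theta}\,\zeta .$$

**Weak confinement.** For this limit law, the test functions $(Mv^2+Jy^2)/2$ and $Mvy+(\Lambda+\rho)y^2/2$ give

$$(\Lambda+\rho)\langle v^2\rangle+b\delta\langle z^3v\rangle=b\langle Fv\rangle+b^2\theta, \tag*{[S10]}$$

$$J\langle y^2\rangle+b\delta\langle z^3y\rangle=M\langle v^2\rangle+b\langle Fy\rangle. \tag*{[S11]}$$

Since $\langle y^3v\rangle=0$ and $v=b(z-ry/b)$,

$$\langle z^3v\rangle=\langle[z^3-(ry/b)^3]\,v\rangle\ge0 .$$

Equation [S10] then yields

$$(\Lambda+\rho)\langle v^2\rangle\le b\left(\langle Fv\rangle+b\theta\right), \tag*{[S12]}$$

so $\langle v^2\rangle$ is bounded uniformly in $\delta$.

Add $r$ times Eq. [S11] to Eq. [S10], and use $v+ry=bz$ and $J>0$. This shows that $\delta\langle z^4\rangle$ is bounded as well. Hence $\delta\langle|z|^3\rangle=O(\delta^{1/4})$.

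The test functions $y\exp(-i\omega t)$ and $v\exp(-i\omega t)$ now give

$$(\Lambda+\rho+iX)\hat v=bA_{\rm e}+O(\delta^{1/4}).$$

The sum rule holds for every $\varepsilon$ and passes to the limit. Together with Eq. [S12], it gives

$$P\ge\frac{\rho}{\Lambda+\rho}\left(\langle Fv\rangle+b\theta\right).$$

As $\delta\to0$, $\langle Fv\rangle\to(\Lambda+\rho)N$. A diagonal sequence in $\delta$ and $\varepsilon$ proves Eq. [S9].

**The front of direct transduction.** Solving Eq. [S8] for the added friction gives

$$\gamma_{\rm g}(\omega^2+r^2)=Ke+r\rho+\omega X-\gamma\omega^2. \tag*{[S13]}$$

Choose $\rho=\rho_\eta$ and $\omega X=\beta\rho-e\Lambda$, and put $S=\sqrt{e^2+\omega^2}$. The right side of Eq. [S13] equals $(\beta+r)\rho-\gamma S^2$, which is nonnegative because $\rho\ge\rho_{\min}$.

It remains to check that $J>0$. If $\rho=\rho_{\min}$, then $\gamma_{\rm g}=0$ and $\kappa=\rho>0$, so this is immediate. Otherwise Eq. [8] gives $\beta\rho\le\Lambda S$, and

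$$\begin{aligned}J(\omega^2+r^2)&=Ke(\omega^2+r^2)+\rho r\omega^2-r^2\beta\rho+\gamma r^2S^2\\&\ge K\left[e\omega^2-r^2(S-e)\right]>0,\end{aligned}$$

because $0<S-e\le\omega^2/2e$ and $r<e$. Equations [S6] and [S9] now give $\dot W_{\rm e}\to\Pi(\eta)/\eta$ and $\liminf P>\Pi(\eta)$. This proves statement (ii).

**The trade-off in reverse transduction.** Fix $0<\eta<1-\gamma S^2/b\Lambda$. Take $\omega X=-\eta b\Lambda$, with $\rho$ slightly above $-\Lambda$. As $\rho\downarrow-\Lambda$, the right side of Eq. [S13] tends to $b\Lambda(1-\eta)-\gamma S^2>0$. Also $J=M\omega^2-\omega X>0$, so the construction applies.

By Eqs. [S4] and [S9], it gives $P=\rho N+O(1)$, with a remainder independent of $A_{\rm e}$. Send $A_{\rm e}\to\infty$ and then $\rho\downarrow-\Lambda$. Equation [S6] yields

$$\eta_{\rm out}\to\eta,\qquad \frac{\eta_{\rm out}|\dot W_{\rm e}|}{A_{\rm e}^2}\to\frac{\omega^2}{2b\Lambda}.$$

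**Linear springs.** For $V=\kappa z^2/2$, Eqs. [S10] and [S8] apply with $\delta=\gamma_{\rm g}=0$. They give $P=\kappa N+b\theta\kappa/(\Lambda+\kappa)$. Without a signal, $\dot Q=P$ tends to $b\theta$ as $\kappa\to\infty$.

If $\kappa>0$ and $\omega^2\le Ke/2\gamma$, then

$$\omega^2X^2\ge(Ke/2+\kappa r)^2\ge2Ke\kappa r .$$

Hence $\kappa N\le bA_{\rm e}^2\omega^2/4Ker$. Springs with $\kappa\le0$ harvest no power.

## Strong signals in the cubic model

Put $\ell=A_{\rm e}^{1/3}$. Equation [S2] shows that $\|z\|_4$ and $\|y\|_4$ are $O(\ell)$. For a fixed smooth periodic function $g(t)$, the test function $(z-\ell g)^2/2$ gives

$$\langle(z-\ell g)(Bz^3-F)\rangle=O(\ell^3).$$

Let $E=\|z/\ell-g\|_4$. The inequality $(p-q)(p^3-q^3)\ge(p-q)^4/4$ implies

$$\tfrac14BE^4\le E\,\sup_t|\sin\omega t-Bg^3|+O(1/\ell).$$

Now choose $g$ uniformly close to $g_0=(\sin\omega t/B)^{1/3}$. It follows that $\|z/\ell-g_0\|_4\to0$. Therefore $\hat z/\ell$ tends to the positive real number $2\langle g_0\sin\omega t\rangle$.

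Since $\hat v=i\omega b\hat z/(r+i\omega)$, both $\dot W_{\rm e}$ and $\langle Fv\rangle$ are asymptotic to the right side of Eq. [12]. The sum rule gives $P=\langle Fv\rangle+O(\ell^2)$, which proves Eq. [12]. Finally, $|u|\to\infty$, so Eq. [6] forces $\dot Q<0$. The regime is DWT.

## Existence of the engine regimes

**Fast gating.** Let $\gamma\to0$ and $z_0\to0$ with all other parameters fixed. By Eq. [S2], every sequence of periodic states has a subsequence that converges with all its moments.

Multiply Eq. [S1] by $\gamma$ and take the limit. Conditionally on $(t,y)$, the limit law of $z$ solves the stationary Fokker–Planck equation in the confining potential that defines $m(f)$, with $f=F-Ky$. The only probability solution is the Gibbs law, which has mean $m(f)$ and variance $\theta m'(f)$.

Test functions independent of $z$ then give

$$\langle\psi_t+[b\,m(F-Ky)-ry]\,\psi_y\rangle=0 .$$

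The equation $\dot y_*=b\,m(F-Ky_*)-ry_*$ contracts at rate at least $r$, so it has a unique periodic solution. Choosing $\psi=(y-y_*)^2$ yields $r\langle(y-y_*)^2\rangle\le0$. Thus $y=y_*(t)$, and the limit law is unique.

In this limit $\Lambda\to K$, and

$$\langle v^2\rangle\to\langle\dot y_*^2\rangle+b^2\theta\langle m'\rangle,\qquad \langle\dot y_*^2\rangle=b\langle m\dot y_*\rangle,$$

where $m$ and $m'$ are evaluated at $f=F-Ky_*$. Use $\dot W_{\rm e}=-\langle\dot Fx\rangle$ and the sum rule, and note that total time derivatives average to zero. The result is

$$\dot W_{\rm e}\to\langle(f-Km)\,\dot y_*\rangle,\qquad \dot Q\to b\theta\left(1-K\langle m'\rangle\right). \tag*{[S14]}$$

**Slow adaptation.** The function $m$ is odd, so uniqueness gives $y_*(t+\pi/\omega)=-y_*(t)$. Evaluating the equation for $y_*$ at its extrema shows that $|y_*|\le A_{\rm e}/K$. Hence $\dot y_*$ is bounded independently of $\omega$.

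Since $y_*$ vanishes in every half period, $y_*=O(1/\omega)$. As $\omega\to\infty$, both $f-F$ and $\dot y_*-b\,m(F)$ tend to zero uniformly. Equation [S14] then becomes Eq. [13].

**Order of the sign changes.** We use the following form of the Griffiths–Hurst–Sherman inequality (20). Let $\Phi$ be even and continuously differentiable, let $\Phi'$ be convex on $[0,\infty)$, and let all exponential moments of $\exp(-\Phi)$ be finite. Then the mean of $z$ under the weight $\exp(-\Phi+fz)$ is concave in $f\ge0$.

Our quartic potential satisfies these hypotheses. Integration by parts under the Gibbs law gives $B\langle z^4\rangle=\theta+(A-K)\langle z^2\rangle+fm$, so $m(f)=O(f^{1/3})$ as $f\to\infty$. Concavity implies $m'(f)\le m(f)/f\to0$. Being analytic, positive, and nonconstant, $m'$ is therefore strictly decreasing in $|f|$.

For $F=a\sin\varphi$ with uniform $\varphi$, define

$$q(a)=1-K\langle m'(F)\rangle,\qquad w(a)=\langle Fm(F)\rangle-K\langle m(F)^2\rangle .$$

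By hypothesis $q(0)<0$. The function $q$ increases strictly and tends to one, so it has a unique zero $a_1>0$.

Both $\cos^2\varphi$ and $m'(a\sin\varphi)$ decrease strictly with $|\sin\varphi|$, so their covariance is positive. For $0<a\le a_1$, integration by parts gives

$$\langle Fm\rangle=a^2\langle\cos^2\!\varphi\;m'\rangle>\frac{a^2}{2}\langle m'\rangle\ge\frac{\langle F^2\rangle}{K}.$$

By Cauchy–Schwarz,

$$K\langle m^2\rangle\ge\frac{K\langle Fm\rangle^2}{\langle F^2\rangle}>\langle Fm\rangle .$$

Thus $w<0$ on $(0,a_1]$, including the endpoint.

For large $a$, the term $\langle Fm\rangle$ grows at least linearly, while $\langle m^2\rangle=O(a^{2/3})$. So $w$ is eventually positive. Let $a_2>a_1$ be its first positive zero. The limiting active power is $-b(\theta q+w)$, which is positive at $a_1$ and negative at $a_2$.

We can therefore choose four amplitudes with strict limiting signs:

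- any $a\in(0,a_1)$ gives RWT;
- $a$ slightly above $a_1$ gives the assisted engine;
- $a$ slightly below $a_2$ gives the feedback engine;
- sufficiently large $a$ gives the refrigerator.

These signs persist for sufficiently large $\omega$, and then for sufficiently small $\gamma$ and $|z_0|$. At zero amplitude, $q(0)<0$ gives the heater. With $\gamma$ and $\omega$ now fixed, the preceding section gives DWT for strong signals. All six regimes thus occur in one bundle.

Finally, suppose that $A>K$. The Gibbs density at $f=0$ increases with $|z|$ up to $L=\sqrt{(A-K)/B}$, so its variance $\theta m'(0)$ is at least $L^2/3$. Hence $K(A-K)>3B\theta$ implies $Km'(0)>1$.
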